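\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\bfa}{\mathbf a}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\operatorname{Id}}

\title{Ancient Navier--Stokes flows with variable density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth nonzero ancient solutions of the unforced inhomogeneous incompressible Navier--Stokes equations in $\R^3$. The density lies between two positive constants, the pressure tends to zero at infinity, and the velocity is bounded by $Ce^{\sigma t}(1+|x|)^{-1}$ with $\sigma>0$. Hence the Liouville property conjectured by Koch, Nadirashvili, Seregin and \v Sver\'ak for constant density fails for variable density, even for velocities which are arbitrarily small in $L^3$ and in the Type I norm. The solutions come out of a fluid at rest, which has an open set of unstable eigenvalues in $L^q$ for some $q<3$.
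\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$, velocity $u$ and pressure $p$ of a viscous incompressible fluid in $\R^3$ satisfy the \emph{inhomogeneous Navier--Stokes equations}
\begin{equation}\label{eq:NS}
\pa_t\rho+u\cdot\nabla\rho=0,\qquad \rho(\pa_tu+u\cdot\nabla u)+\nabla p=\Delta u,\qquad \dv u=0,
\end{equation}
see \cite{Li}. A solution defined on $\R^3\times(-\infty,T]$ is called \emph{ancient}.

For $\rho\equiv1$, bounded ancient solutions arise by rescaling at a singularity. They are mild, which rules out the flows $u=b(t)$, $p=-b'(t)\cdot x$ with nonconstant $b$. The Liouville conjecture of Koch--Nadirashvili--Seregin--\v Sver\'ak \cite{KNSS}, see also \cite{SS}, asserts that every bounded mild ancient solution is constant. It is proved in \cite{KNSS} for planar flows, for axisymmetric flows without swirl, and for axisymmetric flows bounded by a multiple of the inverse distance to the axis. Without any symmetry, Albritton--Barker \cite{AB} showed that a mild ancient solution vanishes if it is bounded in $L^3$ along a sequence of times tending to $-\infty$. Alp\"oge--Buckmaster \cite{AlB} have recently announced a finite-time singularity. Since a blow-up limit may be constant, the existence of a singularity does not by itself decide the conjecture.

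\bigskip

Much of the small data theory extends to variable density. For densities uniformly close to a constant, Danchin--Mucha \cite{DM} and Huang--Paicu--Zhang \cite{HPZ} constructed global solutions for small velocities in spaces based on $L^q$. For arbitrary densities between two positive constants, Zhang \cite{Zh} did so in the critical space $\dot B^{1/2}_{2,1}$, which is based on $L^2$. One may therefore expect the Liouville property to hold for \eqref{eq:NS}, at least for small solutions whose velocity and pressure vanish at infinity. In this paper we show that it does not. We are not aware of an earlier counterexample. We call a function $\rho_0$ on $\R^3$ an \emph{admissible density} if it is smooth, it is bounded together with all its derivatives, and $\inf\rho_0>0$.

\begin{theorem}\label{thm:main}
Let $q>12/(6-\sqrt2)=2.61\ldots$. There exist $\sigma>0$, an admissible density $\rho_0$, and a smooth solution of \eqref{eq:NS} on $\R^3\times(-\infty,0]$ such that $u\not\equiv0$, $\inf\rho_0\le\rho\le\sup\rho_0$, $p(x,t)\to0$ as $|x|\to\infty$, and
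\begin{equation}\label{eq:pointwise}
|u(x,t)|\le \frac{Ce^{\sigma t}}{1+|x|}.
\end{equation}
Moreover, for every $k\ge0$,
\begin{equation}\label{eq:norms}
\|u(t)\|_{W^{k,q}}+\|\pa_tu(t)\|_{W^{k,q}}+\|\nabla p(t)\|_{W^{k,q}}+\|p(t)\|_{L^\infty}+\|\rho(t)-\rho_0\|_{W^{k,\infty}}\le C_ke^{\sigma t}.
\end{equation}
\end{theorem}

These solutions come from an instability of the state of rest $(\rho_0,0,0)$. The eigenvalue problem for the linearized system is
\begin{equation}\label{eq:eigen}
\la\rho_0U-\Delta U+\nabla\Pi=0,\qquad\dv U=0\qquad\text{in }\R^3.
\end{equation}

\begin{theorem}\label{thm:eigen}
Let $\la_0\in\C\setminus\{0\}$ have argument $\varphi\in(0,\pi/2)$, and let $0<\alpha<\sin^2(\varphi/4)$. There is an admissible density $\rho_0$ such that, for every $\la$ near $\la_0$, the system \eqref{eq:eigen} has a smooth solution with $U\not\equiv0$, $|U|\le C(1+|x|)^{-1}$ and $\Pi\to0$ at infinity. Moreover, $U,\nabla\Pi\in W^{k,q}$ for all $k\ge0$ and $q>3/(1+\alpha)$.
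\end{theorem}

Theorems \ref{thm:main} and \ref{thm:eigen} follow from Theorems \ref{thm:modes}, \ref{thm:exist} and \ref{thm:decay}, which give families of such solutions with arbitrarily many parameters. After a translation in time, the velocity in Theorem \ref{thm:main} with $q=3$ satisfies
\[
|u(x,t)|\le\frac{\e}{|x|+\sqrt{-t}},\qquad \|u(t)\|_{L^3}\le\e\qquad(t<0)
\]
for any prescribed $\e>0$. Thus the theorem of \cite{AB} does not extend to \eqref{eq:NS}. Neither does Kato's bound $\|u(t)\|_{L^3}\le C\|u(0)\|_{L^3}$ for small data \cite{Ka}, in the class of smooth solutions with decaying pressure, if $C$ may depend only on bounds for the density and its derivatives.

We do not settle the conjecture for $\rho\equiv1$: the construction uses a large ratio $\sup\rho_0/\inf\rho_0$. The solutions also have infinite energy, and Theorem \ref{thm:main} is false for $q=2$. Indeed, in that case $\int\rho|u|^2$ would be nonincreasing and would tend to zero as $t\to-\infty$.

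\bigskip

Our density consists of pipes of light fluid in a heavy fluid. On large scales, a solution of \eqref{eq:eigen} obeys Darcy's law $U=-K\nabla\Pi$, so that $\dv(K\nabla\Pi)=0$. If $\la$ is not real, the flux through a pipe lags behind the pressure gradient, and the permeability $K$ is complex. This effect is classical, see Womersley \cite{Wo}, Biot \cite{Bi} and Allaire \cite{Al}. Elliptic equations with complex coefficients need not satisfy the maximum principle or De Giorgi's theorem, as shown by Maz'ya--Nazarov--Plamenevskii \cite{MNP} and, in dimension three, by Frehse \cite{Fr}. In our setting the available phases differ by less than $\pi/2$. The same restriction holds for networks of resistors and capacitors, which can nevertheless amplify a voltage \cite{Ep}. We use two families of channels which spiral in opposite senses and have different phase lags, and we obtain an explicit pressure which decays like $|x|^{-\alpha}$. Spiraling solutions were also used by Mooney \cite{Mo} for parabolic equations with complex coefficients.

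A two-scale expansion, as in \cite{BLP}, turns this pressure into an approximate eigenfunction. Its error belongs to $L^2$, where the state of rest is stable, and so do all the nonlinear terms. We can then pass from eigenfunctions to ancient solutions by a contraction in exponentially weighted spaces. This is the Lyapunov--Perron scheme, used for ancient geometric flows by Choi--Mantoulidis \cite{CM} and Choi--Huang--Lee \cite{CHL}.

\bigskip

Section \ref{sec:prel} collects estimates for the linearized system and the transport equation. In Section \ref{sec:eigen} we construct the density and the eigenfunctions. The ancient solutions are obtained in Section \ref{sec:exist}. In Section \ref{sec:decay} we prove the pointwise decay and complete the proofs of the main theorems.

\section{Preliminaries}\label{sec:prel}

Function spaces are taken over $\R^3$ unless stated otherwise, and $H^\infty=\bigcap_kH^k$. The dot product on $\C^3$ is bilinear. A pressure $\varpi$ with $\nabla\varpi\in L^2$ is normalized by $\varpi\in L^6$. If $\nabla\varpi\in H^1$, then $\varpi\in W^{1,6}$, so $\varpi$ tends to zero at infinity and $\|\varpi\|_{L^\infty}\le C\|\nabla\varpi\|_{H^1}$.

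\subsection{The Stokes system with variable density}
Let $\rho_0$ be an admissible density.

\begin{lemma}\label{lem:resolvent}
Let $\re\la>0$ and $f\in H^k$. There is a unique pair $v\in H^{k+2}$, $\nabla\varpi\in H^k$ with
\[
\la\rho_0v-\Delta v+\nabla\varpi=f,\qquad\dv v=0.
\]
It satisfies $|\la|\|v\|_{H^k}+\|\nabla^2v\|_{H^k}+\|\nabla\varpi\|_{H^k}\le C_k\|f\|_{H^k}$, where $C_k$ is independent of $\la$.
\end{lemma}

\begin{proof}
The Lax--Milgram theorem gives a unique divergence free weak solution $v\in H^1$, and
\[
\la\int\rho_0|v|^2+\int|\nabla v|^2=\int f\cdot\bar v.
\]
As $\re\la>0$, the left side has modulus at least $|\la|\int\rho_0|v|^2$. Hence $|\la|\|v\|_{L^2}\le C\|f\|_{L^2}$. The fields $-\Delta v$ and $\nabla\varpi$ are the two parts of the Helmholtz decomposition of $f-\la\rho_0v$. This proves the estimate for $k=0$ and the regularity for all $k$. For $|\nu|=k$, the field $\pa^\nu v$ solves the same system with right side $\pa^\nu f-\la[\pa^\nu,\rho_0]v$. The last term is bounded in $L^2$ by $C|\la|\|v\|_{H^{k-1}}$, and the estimate follows by induction.
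\end{proof}

For $\beta>0$ and $T\le0$, we define spaces $Y_k$ and $X_k$ of functions on $\R^3\times(-\infty,T]$ by the norms
\[
\|f\|_{Y_k}^2=\int_{-\infty}^Te^{-2\beta t}\|f(t)\|_{H^k}^2\,dt,\qquad \|v\|_{X_k}=\|v\|_{Y_{k+2}}+\|\pa_tv\|_{Y_k}.
\]
The elements of $X_k$ are required to be divergence free. By the trace inequality,
\begin{equation}\label{eq:trace}
\|v(t)\|_{H^{k+1}}\le Ce^{\beta t}\|v\|_{X_k}.
\end{equation}

\begin{lemma}\label{lem:linear}
For $f\in Y_k$ there is a unique pair $v\in X_k$, $\nabla\varpi\in Y_k$ with $\rho_0\pa_tv-\Delta v+\nabla\varpi=f$. It satisfies $\|v\|_{X_k}+\|\nabla\varpi\|_{Y_k}\le C_{k,\beta}\|f\|_{Y_k}$.
\end{lemma}

\begin{proof}
Extend $f$ by zero, take the Laplace transform on the line $\re\la=\beta$, and apply Lemma \ref{lem:resolvent} and Plancherel's theorem. This gives a solution with the stated bound. If $f=0$, then $\int\rho_0|v|^2$ is nonincreasing and tends to zero as $t\to-\infty$, so $v=0$.
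\end{proof}

\subsection{The transport equation}
The embeddings $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$ give, for $k\ge1$,
\begin{equation}\label{eq:product}
\|fg\|_{H^k}\le C_k\|f\|_{W^{k,4}}\min\{\|g\|_{W^{k,4}},\|g\|_{H^k}\}.
\end{equation}

\begin{lemma}\label{lem:transport}
Let $k\ge1$, and let $u$ be a real divergence free field with $A=\int_{-\infty}^T\|u\|_{W^{\max\{k,2\},4}}\,dt<\infty$. For $g\in L^1(-\infty,T;W^{k,4})$, the equation $\pa_t\theta+u\cdot\nabla\theta=g$ has a unique solution which tends to zero in $W^{k,4}$ as $t\to-\infty$, and
\[
\|\theta(t)\|_{W^{k,4}}\le C_ke^{C_kA}\int_{-\infty}^t\|g\|_{W^{k,4}}\,ds.
\]
If $g=-u\cdot\nabla\rho_0$, then $\inf\rho_0\le\rho_0+\theta\le\sup\rho_0$.
\end{lemma}

\begin{proof}
The field $u$ is integrable in time with values in $W^{1,\infty}$. If $X(s;x,t)$ is its flow, the solution is $\theta(x,t)=\int_{-\infty}^tg(X(s;x,t),s)\,ds$. The estimate follows from Gronwall's inequality and the bound
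\[
\|[\pa^\nu,u\cdot\nabla]\theta\|_{L^4}\le C_k\|u\|_{W^{\max\{k,2\},4}}\|\theta\|_{W^{k,4}},\qquad|\nu|\le k,
\]
which holds because each term is a product of a factor in $L^4$ and a factor in $W^{1,4}$. For $g=-u\cdot\nabla\rho_0$, the formula gives $\rho_0(x)+\theta(x,t)=\rho_0(X(-\infty;x,t))$.
\end{proof}

\subsection{Notations}
We write $r=|x|$, $\omega=x/r$ and $\jx=(1+r^2)^{1/2}$. For a period $L>0$, to be fixed in Lemma \ref{lem:pipes}, let $\T=\R^3/L\mathbb Z^3$ and
\[
\tau_jf(x)=f(x+Le_j),\qquad D_jf=\tau_jf-f\qquad(j=1,2,3).
\]
We say that $f\in S^d$ if $f(x)=F(x,x)$ for a smooth function $F$ on $\R^3\times\T$ with
\[
|\pa_x^\nu\pa_y^{\nu'}F(x,y)|\le C_{\nu,\nu'}\jx^{d-|\nu|}\qquad\text{for all }\nu,\nu'.
\]
In this case every derivative of $f$ belongs to $S^d$, and
\begin{equation}\label{eq:symbols}
\pa_if-(\pa_{y_i}F)(x,x)\in S^{d-1},\qquad D_jf\in S^{d-1}.
\end{equation}
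Note that $S^d\subset W^{k,q}$ for all $k$ if $dq<-3$.

\section{Eigenfunctions of the linearized system}\label{sec:eigen}

\subsection{A decaying solution of Darcy's equation}
We regard functions on $\Sp$ as homogeneous functions of degree zero on $\R^3\setminus\{0\}$.

\begin{lemma}\label{lem:spiral}
Let $0<\gamma<\pi/2$ and $0<\alpha<\sin^2(\gamma/4)$. There are smooth fields $B_\pm$ of real positive definite symmetric matrices on $\Sp$ with the following property. If $K\in C^\infty(\Sp;\C^{3\times3})$ is sufficiently close in $L^\infty$ to
\[
K_*=e^{-i\gamma/2}B_++e^{i\gamma/2}B_-,
\]
then there exist $\mu\in\C$ with $-\frac12<\re\mu<-\alpha$ and a nonzero $\Phi\in C^\infty(\Sp)$ such that $P=r^\mu\Phi(\omega)$ solves
\begin{equation}\label{eq:darcy}
\dv(K\nabla P)=0\qquad\text{in }\R^3\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Jx=(-x_2,x_1,0)$. For $\e,\delta>0$, set
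\[
V_\pm=\omega\pm\e J\omega,\qquad B_\pm=V_\pm\otimes V_\pm+\delta\Id,\qquad \Phi_*=\omega_1+i\omega_2.
\]
We have $\dv V_\pm=2/r$ and, for every $\mu$,
\[
V_\pm\cdot\nabla(r^\mu\Phi_*)=(\mu\pm i\e)r^{\mu-1}\Phi_*,\qquad\Delta(r^\mu\Phi_*)=(\mu(\mu+1)-2)r^{\mu-2}\Phi_*.
\]
Therefore
\[
\dv\big(B_\pm\nabla(r^\mu\Phi_*)\big)=\big[(\mu\pm i\e)(\mu+1\pm i\e)+\delta(\mu(\mu+1)-2)\big]r^{\mu-2}\Phi_*.
\]
With $b=\tan(\gamma/2)$, this gives $\dv(K_*\nabla(r^\mu\Phi_*))=2\cos(\gamma/2)h(\mu)r^{\mu-2}\Phi_*$, where
\[
h(\mu)=(1+\delta)\mu(\mu+1)-\e^2-2\delta+b\e(2\mu+1).
\]
Write $\alpha=\sin^2\psi$ with $0<\psi<\gamma/4$, and take $\e=b(1-2\alpha)/2$. For $\delta=0$,
\[
h(-\alpha)=\tfrac14b^2(1-2\alpha)^2-\alpha(1-\alpha)=\tfrac14(b^2\cos^22\psi-\sin^22\psi)>0.
\]
We fix $\delta>0$ so small that $h(-\alpha)$ is still positive. Since $h(-\frac12)<0$, the polynomial $h$ has a root $\mu_*\in(-\frac12,-\alpha)$. This proves the assertion for $K=K_*$.

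\bigskip

For general $K$, define $\mathcal A_K(\mu):H^1(\Sp)\to H^{-1}(\Sp)$ by
\[
\langle\mathcal A_K(\mu)\Phi,\Psi\rangle=\int_{\Sp}K(\mu\Phi\omega+\nabla_{\Sp}\Phi)\cdot\big(-(\mu+1)\Psi\omega+\nabla_{\Sp}\Psi\big).
\]
Then \eqref{eq:darcy} is equivalent to $\mathcal A_K(\mu)\Phi=0$. For $K$ near $K_*$ we have $\re(K\xi\cdot\bar\xi)\ge c|\xi|^2$ with $c>0$. Taking $\Psi=\bar\Phi$ shows that $\mathcal A_K(-\frac12)$ is coercive. Also $\mathcal A_K(\mu)-\mathcal A_K(-\frac12)$ is compact. Thus $\mathcal A_K(\mu)$ is a holomorphic family of Fredholm operators of index zero, and it is invertible outside a discrete set.

Choose a closed disk centered at $\mu_*$ and contained in $\{-\frac12<\re\mu<-\alpha\}$, such that $\mathcal A_{K_*}$ is invertible on its boundary. There is $M$ such that $\|\mathcal A_K(\mu)^{-1}\|\le M$ on this boundary for all $K$ near $K_*$. If $\mathcal A_K$ were invertible on the whole disk, the maximum principle would give $\|\mathcal A_K(\mu_*)^{-1}\|\le M$, and hence
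\[
\|\Phi_*\|_{H^1}\le M\|(\mathcal A_K-\mathcal A_{K_*})(\mu_*)\Phi_*\|_{H^{-1}}\le CM\|K-K_*\|_{L^\infty}\|\Phi_*\|_{H^1}.
\]
This is impossible for $K$ close to $K_*$. Hence $\mathcal A_K(\mu)$ has a nontrivial kernel at some point of the disk. Its elements are smooth by elliptic regularity.
\end{proof}

\subsection{Periodic arrays of pipes}
Let $\varrho(\omega,y)$ be a smooth positive function on $\Sp\times\T$, and let $\re\la>0$. For $\omega\in\Sp$ and $\xi\in\C^3$, consider the cell problem
\begin{equation}\label{eq:cell}
\la\varrho(\omega,\cdot)w-\Delta_yw+\nabla_y\phi=-\xi,\qquad\dv_yw=0\quad\text{on }\T,\qquad\int_\T\phi=0.
\end{equation}
It has a unique solution, by the Lax--Milgram theorem on the space of all divergence free fields in $H^1(\T)$, constants included. We write
\[
w=W(\omega,y)\xi,\qquad\phi=Q(\omega,y)\cdot\xi,\qquad K_\varrho(\omega;\la)=-L^{-3}\int_\T W(\omega,y)\,dy.
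\]
By elliptic regularity, \eqref{eq:cell} is given by an isomorphism between the divergence free subspaces of $H^{k+2}(\T)$ and $H^k(\T)$, for each $k$. This isomorphism depends smoothly on $(\omega,\la)$. Hence $W$, $Q$ and $K_\varrho$ are smooth in all variables.

The permeability of one pipe is expressed by the following function. Let $\chi_s$ solve $(s\la_0-\Delta)\chi_s=1$ in the unit disk of $\R^2$ with zero boundary values, and put $\kappa(s)=\int\chi_s$ for $s>0$. Expanding in Dirichlet eigenfunctions, with eigenvalues $\Lambda_n>0$, we get
\[
\kappa(s)=\sum_n\frac{c_n}{s\la_0+\Lambda_n},\qquad c_n\ge0,\qquad\sum_nc_n=\pi.
\]
If $\varphi=\arg\la_0\in(0,\pi/2)$, then $\arg\kappa(s)\in(-\varphi,0)$. This argument tends to $0$ as $s\to0$, and to $-\varphi$ as $s\to\infty$. Given $0<\alpha<\sin^2(\varphi/4)$, we can therefore fix $s_\pm>0$, $\gamma\in(0,\varphi)$ and $c_*\in\C$ with
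\begin{equation}\label{eq:phases}
\frac{\kappa(s_\pm)}{|\kappa(s_\pm)|}=c_*e^{\mp i\gamma/2},\qquad\alpha<\sin^2(\gamma/4).
\end{equation}
Let $B_\pm$ and $K_*$ be given by Lemma \ref{lem:spiral} for these $\gamma$ and $\alpha$.

\begin{lemma}\label{lem:pipes}
There exist $L>0$ and smooth positive functions $\varrho_N$ on $\Sp\times\T$ such that
\[
K_{\varrho_N}(\cdot\,;\la_0)\to c_*L^{-2}K_*\qquad\text{uniformly on $\Sp$ as }N\to\infty.
\]
\end{lemma}

\begin{proof}
We first decompose $B_\pm$ as in Nash \cite{Na}. There are disjoint finite index sets $\mathcal J_\pm$, primitive vectors $k_j\in\mathbb Z^3$ and smooth positive functions $b_j$ on $\Sp$ such that
\begin{equation}\label{eq:nash}
B_\pm(\omega)=\sum_{j\in\mathcal J_\pm}b_j(\omega)\,n_j\otimes n_j,\qquad n_j=k_j/|k_j|.
\end{equation}
To see this, note that the six matrices $(e_i\pm e_l)\otimes(e_i\pm e_l)$, $i<l$, form a basis of the symmetric matrices and add up to $4\Id$. Given a positive definite $B$, apply $B^{1/2}$ to these six vectors and perturb the results to rational vectors. Every matrix near $B$ is then a positive combination of their tensor squares, with linear coefficients. A partition of unity gives a decomposition with smooth nonnegative coefficients for all matrices near the compact set $B_\pm(\Sp)$. Applying it to $B_\pm-c\sum_{j\in\mathcal J_\pm}n_j\otimes n_j$ with a small $c>0$, we obtain \eqref{eq:nash}.

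For $j\in\mathcal J_\pm$, let $s_j=s_\pm$ and define $R_j(\omega)>0$ by
\begin{equation}\label{eq:radius}
|k_j|\,|\kappa(s_j)|\,R_j(\omega)^4=b_j(\omega).
\end{equation}
Choose closed geodesics with directions $k_j$ in $\R^3/\mathbb Z^3$. After generic translations they are pairwise disjoint. Dilate them by a factor $L$ so large that their tubular neighborhoods of radius $3\max_{j,\omega}R_j$ in $\T$ are embedded and disjoint. Let $d_j(y)$ be the distance to the $j$-th geodesic. We call $\{d_j<R_j(\omega)\}$ the $j$-th pipe. It is isometric to the product of a disk and a circle of length $L|k_j|$.

Let $\zeta:[0,\infty)\to[0,1]$ be smooth, with zero set $[0,1]$ and equal to $1$ on $[2,\infty)$. Put $\zeta_j=\zeta(d_j(y)/R_j(\omega))$ and
\[
\varrho_N=1+\sum_j\big(s_jR_j^{-2}-1\big)(1-\zeta_j)+N\prod_j\zeta_j.
\]
This function is smooth, it has a positive lower bound independent of $N$, and it equals $s_jR_j^{-2}$ in the $j$-th pipe.

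\bigskip

Fix $\xi$, let $N\to\infty$ and $\omega_N\to\omega$ along a sequence, and let $w_N$ solve \eqref{eq:cell} for $\varrho_N(\omega_N,\cdot)$ and $\la_0$. The identity
\[
\re\la_0\int_\T\varrho_N|w_N|^2+\int_\T|\nabla w_N|^2=-\re\int_\T\xi\cdot\bar w_N
\]
shows that $w_N$ is bounded in $H^1$, and that $\int|w_N|^2\prod_j\zeta_j\to0$. Hence any weak limit $w$ is divergence free and vanishes outside the pipes of radii $R_j=R_j(\omega)$.

We compute the integral of $w$ over the $j$-th pipe. Let $y^\perp$ be the displacement from its axis. If $e\perp n_j$, then $w\cdot e=\dv((e\cdot y^\perp)w)$ near the pipe, so its integral is zero. Next, test the equation for $w_N$ with the divergence free fields $g(y^\perp)n_j$, where $g$ is smooth and compactly supported in the disk of radius $R_j$. In the limit, the average $\tilde w(y^\perp)$ of $w\cdot n_j$ along the pipe satisfies
\[
(\la_0s_jR_j^{-2}-\Delta)\tilde w=-\xi\cdot n_j
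\]
in this disk, and it belongs to $H^1_0$ of the disk. Thus $\tilde w=-(\xi\cdot n_j)R_j^2\chi_{s_j}(y^\perp/R_j)$. Summing over the pipes and using \eqref{eq:phases}--\eqref{eq:radius}, we find
\[
-L^{-3}\int_\T w=L^{-2}\sum_j|k_j|R_j^4\kappa(s_j)(\xi\cdot n_j)n_j=c_*L^{-2}K_*(\omega)\xi.
\]
Since the sequence was arbitrary and $\Sp$ is compact, the convergence is uniform.
\end{proof}

\subsection{Eigenfunctions on $\R^3$}

\begin{theorem}\label{thm:modes}
Let $\la_0$ and $\alpha$ be as in Theorem \ref{thm:eigen}. There are $L>0$ and an admissible density $\rho_0\in S^0$ such that, for every $\la$ near $\la_0$, the system \eqref{eq:eigen} has a solution
\[
U=U_0+U_1\not\equiv0,\qquad\Pi=\Pi_0+\Pi_1,
\]
where $U_0,\nabla\Pi_0\in S^{-1-\alpha}$, $\Pi_0\in S^{-\alpha}$, $U_1,\nabla\Pi_1\in H^\infty$, $\Pi_1\in L^6$, and
\begin{equation}\label{eq:corrector}
\dv U_1=0,\qquad\la\rho_0U_1-\Delta U_1+\nabla\Pi_1\in S^{-2-\alpha}.
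\end{equation}
\end{theorem}

\begin{proof}
Fix $\varrho=\varrho_N$ with $N$ large. By Lemma \ref{lem:pipes} and continuity in $\la$, we can apply Lemma \ref{lem:spiral} to $c_*^{-1}L^2K_\varrho(\cdot\,;\la)$ for all $\la$ near $\la_0$. Thus \eqref{eq:darcy} with $K=K_\varrho(\cdot\,;\la)$ has a solution $P=r^\mu\Phi\not\equiv0$ with $-\frac12<\re\mu<-\alpha$. Let $\eta:\R^3\to[0,1]$ be smooth, with $\eta=0$ for $r\le1$ and $\eta=1$ for $r\ge2$. We define
\[
\rho_0(x)=\eta(x)\varrho(x/|x|,x)+1-\eta(x).
\]
This is an admissible density in $S^0$, and it does not depend on $\la$.

For each $\xi$, the field $(W+K)\xi$ is divergence free on $\T$ and has mean zero. Hence it equals $\curl_y(Z\xi)$, where $Z(\omega,y)\xi=\curl_y(-\Delta_y)^{-1}(W+K)\xi$ is smooth. The field $G=K\nabla P$ is divergence free and homogeneous of degree $\mu-1$, so $\curl(G\times x)=(\mu+1)G$. Set
\[
U_0=\curl\Big[\eta\Big(Z(\omega,x)\nabla P-\frac{G\times x}{\mu+1}\Big)\Big],\qquad\Pi_0=\eta\big(P+Q(\omega,x)\cdot\nabla P\big).
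\]
Then $\dv U_0=0$ and $\Pi_0-\eta P\in S^{-1-\alpha}$. Let $w(x,y)$, $\phi(x,y)$ denote the solution of \eqref{eq:cell} with $\omega=x/|x|$ and $\xi=\nabla P(x)$. By \eqref{eq:symbols}, modulo $S^{-2-\alpha}$ we have
\[
U_0\equiv\eta\,w(x,x),\qquad\Delta U_0\equiv\eta\,(\Delta_yw)(x,x),\qquad\nabla\Pi_0\equiv\eta\big(\nabla P+(\nabla_y\phi)(x,x)\big).
\]
Hence $U_0,\nabla\Pi_0\in S^{-1-\alpha}$, and \eqref{eq:cell} gives
\[
f:=\la\rho_0U_0-\Delta U_0+\nabla\Pi_0\in S^{-2-\alpha}\subset H^\infty.
\]
Let $(U_1,\Pi_1)$ be the solution in Lemma \ref{lem:resolvent} with right side $-f$. Then $(U,\Pi)$ solves \eqref{eq:eigen}, and \eqref{eq:corrector} holds.

It remains to show that $U\not\equiv0$. We have $\Pi-\eta P\in L^6$, whereas $\eta P\notin L^6$ because $\re\mu>-\frac12$. Thus $\Pi\not\equiv0$. Since $\Pi$ tends to zero at infinity, it is not constant, and \eqref{eq:eigen} forces $U\not\equiv0$.
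\end{proof}

\section{Existence of ancient solutions}\label{sec:exist}

Let $\rho_0$ be the density of Theorem \ref{thm:modes}, and put $\sigma=\re\la_0$ and $\beta=\frac32\sigma$. For any $I\ge1$, choose distinct numbers $\la_1,\dots,\la_I$ near $\la_0$ with real part $\sigma$ and positive imaginary parts. Let $(U^{(i)},\Pi^{(i)})$ be the corresponding eigenfunctions. For $\bfa=(a_1,\dots,a_I)\in\C^I$, define
\[
u_{\bfa}=\re\sum_{i=1}^Ia_ie^{\la_it}U^{(i)},\qquad p_{\bfa}=\re\sum_{i=1}^Ia_ie^{\la_it}\Pi^{(i)}.
\]
Then $\rho_0\pa_tu_\bfa-\Delta u_\bfa+\nabla p_\bfa=0$ and
\begin{equation}\label{eq:ua}
\|u_\bfa(t)\|_{W^{k,4}}+\|\pa_tu_\bfa(t)\|_{W^{k,4}}\le C_k|\bfa|e^{\sigma t}\qquad(k\ge0).
\end{equation}

\begin{theorem}\label{thm:exist}
For each $\bfa\in\C^I$ there exist $T\le0$ and a smooth solution
\[
\rho=\rho_0+\theta,\qquad u=u_\bfa+v,\qquad p=p_\bfa+\varpi
\]
of \eqref{eq:NS} on $\R^3\times(-\infty,T]$ with $\inf\rho_0\le\rho\le\sup\rho_0$. For every $k$, it satisfies $v\in X_k$, $\nabla\varpi\in Y_k$ and
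\begin{equation}\label{eq:remainder}
\|\theta(t)\|_{W^{k,4}}\le C_ke^{\sigma t},\qquad\|v(t)\|_{H^k}+\|\pa_tv(t)\|_{H^k}+\|\nabla\varpi(t)\|_{H^k}\le C_ke^{\beta t}.
\end{equation}
Different values of $\bfa$ give velocities which differ on every interval $(-\infty,T']$, and $\bfa=0$ gives $u=0$.
\end{theorem}

A translation in time multiplies $a_i$ by $e^{\la_iT}$. Thus we may assume that $\e=|\bfa|\le1$ is small, and take $T=0$. Given a real field $v\in X_1$, put $u=u_\bfa+v$. Since $H^3\subset W^{2,4}$, Lemma \ref{lem:transport} gives a solution $\theta$ of
\begin{equation}\label{eq:theta}
\pa_t\theta+u\cdot\nabla\theta=-u\cdot\nabla\rho_0.
\end{equation}
With $\rho=\rho_0+\theta$, the system \eqref{eq:NS} reduces to
\begin{equation}\label{eq:v}
\rho_0\pa_tv-\Delta v+\nabla\varpi=E(v):=-\theta\,\pa_tu-\rho\,u\cdot\nabla u.
\end{equation}

\begin{lemma}\label{lem:error}
If $\|v\|_{X_1},\|\tilde v\|_{X_1}\le\e$, then
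\[
\|E(v)\|_{Y_1}\le C\e^2,\qquad\|E(v)-E(\tilde v)\|_{Y_1}\le C\e\|v-\tilde v\|_{X_1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:trace}, \eqref{eq:ua} and Lemma \ref{lem:transport},
\[
\|u(t)\|_{W^{1,4}}+\int_{-\infty}^t\|u\|_{W^{2,4}}\,ds+\|\theta(t)\|_{W^{2,4}}\le C\e e^{\sigma t}.
\]
In particular, multiplication by $\rho$ is bounded on $H^1$. From \eqref{eq:product} we obtain
\[
\|\theta\,\pa_tu\|_{H^1}+\|u\cdot\nabla u\|_{H^1}\le C\e e^{\sigma t}\big(\e e^{\sigma t}+\|\pa_tv\|_{H^1}+\|v\|_{H^3}\big).
\]
As $\beta<2\sigma$, this proves the first estimate.

For the second, let $z=v-\tilde v$ and mark the quantities associated with $\tilde v$ by a tilde. We have $(\pa_t+u\cdot\nabla)(\theta-\tilde\theta)=-z\cdot\nabla\tilde\rho$, and the right side is bounded in $W^{1,4}$ by $C\|z\|_{H^2}$. Hence Lemma \ref{lem:transport} gives
\[
\|(\theta-\tilde\theta)(t)\|_{W^{1,4}}+\|z(t)\|_{W^{1,4}}\le Ce^{\beta t}\|z\|_{X_1}.
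\]
We apply \eqref{eq:product} to each term of
\[
E(v)-E(\tilde v)=-(\theta-\tilde\theta)(\pa_tu+u\cdot\nabla u)-\tilde\theta\,\pa_tz-\tilde\rho\,(z\cdot\nabla u+\tilde u\cdot\nabla z).
\]
This bounds its $H^1$ norm by
\[
Ce^{\beta t}\|z\|_{X_1}\big(\e e^{\sigma t}+\|\pa_tv\|_{H^1}+\|v\|_{H^3}\big)+C\e\big(\|\pa_tz\|_{H^1}+\|z\|_{H^3}\big),
\]
and the second estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Consider the map which sends $v$ to the solution in Lemma \ref{lem:linear} with right side $E(v)$. For small $\e$, Lemma \ref{lem:error} shows that it is a contraction of the ball of radius $\e$ in the real space $X_1$. Its fixed point solves \eqref{eq:v}. The bounds on $\rho$ come from Lemma \ref{lem:transport}.

We show by induction that $v\in X_k$ for all $k$. Suppose that $v\in X_k$ with $k\ge1$. Since $H^{k+2}\subset W^{k+1,4}$, Lemma \ref{lem:transport} gives $\|\theta(t)\|_{W^{k+1,4}}\le C_ke^{\sigma t}$. Write \eqref{eq:v} as
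\begin{equation}\label{eq:v2}
\rho\,\pa_tv-\Delta v+\nabla\varpi=F:=-\theta\,\pa_tu_\bfa-\rho\,u\cdot\nabla u.
\end{equation}
Then $F\in Y_{k+1}$, by \eqref{eq:trace}, \eqref{eq:product}, \eqref{eq:ua} and the fact that $H^{k+1}$ is an algebra. For $|\nu|=k$, we also have $[\pa^\nu,\rho]\pa_tv\in Y_1$. Indeed, the derivatives of $\rho$ of order at most $k$ are bounded, and those of order $k+1$ lie in $L^\infty+L^4$ and multiply $\pa_tv\in L^2\cap L^4$.

Let $z$ be a spatial difference quotient of $\pa^\nu v$. Since $\rho$ is Lipschitz in $x$, the field $z\in X_0$ solves the system of Lemma \ref{lem:linear} with right side $-\theta\,\pa_tz+g$, where $g$ is bounded in $Y_0$ independently of the step. Thus
\[
\|z\|_{X_0}\le C_{0,\beta}\big(\|\theta\|_{L^\infty}\|z\|_{X_0}+\|g\|_{Y_0}\big).
\]
As $\|\theta\|_{L^\infty}\le C\e$, we can absorb the first term under a condition on $\e$ which does not involve $k$. Hence $v\in X_{k+1}$, and $\nabla\varpi\in Y_{k+1}$ by \eqref{eq:v2}.

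This proves the bounds for $\theta$ and $v$ in \eqref{eq:remainder}, and so $\|F(t)\|_{H^k}\le C_ke^{2\sigma t}$. By \eqref{eq:v2},
\[
\dv(\rho^{-1}\nabla\varpi)=\dv\big(\rho^{-1}(\Delta v+F)\big),\qquad\pa_tv=\rho^{-1}(\Delta v+F-\nabla\varpi).
\]
The $H^k$ estimates for this uniformly elliptic equation give the remaining bounds in \eqref{eq:remainder}. Its solution $\nabla\varpi\in H^k$ depends smoothly on $\rho\in W^{k,\infty}$ and on $\Delta v+F\in H^k$. Together with \eqref{eq:theta}, this shows inductively that the solution is smooth in time.

Finally, suppose that $\bfa$ and $\bfa'$ give the same velocity on some interval $(-\infty,T']$. Since $\beta>\sigma$, for each $x$ the function $e^{-\sigma t}u_{\bfa-\bfa'}(x,t)$ tends to zero as $t\to-\infty$. It is a trigonometric polynomial in $t$ with the distinct frequencies $\pm\operatorname{Im}\la_i$. Hence its coefficients $\frac12(a_i-a_i')U^{(i)}(x)$ vanish, and $\bfa=\bfa'$.
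\end{proof}

\section{Space-time decay of the ancient solutions}\label{sec:decay}

It remains to control the corrections $U_1$ and $v$ pointwise.

\begin{theorem}\label{thm:decay}
The eigenfunctions of Theorem \ref{thm:modes} satisfy $|U|\le C\jx^{-1}$. The solutions of Theorem \ref{thm:exist} satisfy, for all sufficiently negative $t$,
\[
|u(x,t)-u_\bfa(x,t)|\le Ce^{3\sigma t/2}\jx^{-1}.
\]
\end{theorem}

The density oscillates on the unit scale, so derivatives do not improve the decay. We use instead the differences $D_j$ over one period.

\subsection{Weighted estimates}
For $\ell\ge1$, let $m=\jx/(1+\jx/\ell)$. This weight is bounded, it satisfies $\frac12\le m\le\jx$, and it increases to $\jx$ as $\ell\to\infty$. Its derivatives of positive order are bounded uniformly in $\ell$. In particular, $\|mf\|_{W^{k,q}}$ is comparable to $\sum_{|\nu|\le k}\|m\pa^\nu f\|_{L^q}$. All constants below are independent of $\ell$.

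\begin{lemma}\label{lem:sobolev}
For $f\in H^2$ we have $\|mf\|_{L^\infty}\le C\|f\|_{H^2}+C\sum_j\|mD_jf\|_{H^2}$.
\end{lemma}

\begin{proof}
The function $s(\xi)=\sum_j|e^{iL\xi_j}-1|^2$ is periodic and has nondegenerate zeros. In three dimensions $1/s$ is locally integrable, and so $\int s^{-1}\langle\xi\rangle^{-4}d\xi<\infty$. The Cauchy--Schwarz inequality gives
\[
\|g\|_{L^\infty}\le C\|\hat g\|_{L^1}\le C\sum_j\|D_jg\|_{H^2}\qquad(g\in H^2).
\]
Take $g=mf$ and use $D_jg=mD_jf+(D_jm)\tau_jf$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $\beta>0$ be arbitrary. If $z\in X_k$ and $\phi\in Y_{k+1}$ solve $\rho_0\pa_tz-\Delta z+\nabla\phi=g$, then
\[
\|m\pa_tz\|_{Y_k}+\|mz\|_{Y_{k+1}}\le C_{k,\beta}\big(\|mg\|_{Y_k}+\|\phi\|_{Y_k}+\|z\|_{Y_{k+1}}\big),
\]
with a constant independent of $T$.
\end{lemma}

\begin{proof}
Multiply the equation by $m^2\pa_t\bar z$, integrate by parts and take the real part. Since $\dv z=0$ and $\nabla m$ is bounded,
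\[
\int\rho_0m^2|\pa_tz|^2+\frac12\frac d{dt}\int m^2|\nabla z|^2\le C\big(\|mg\|_{L^2}+\|\phi\|_{L^2}+\|\nabla z\|_{L^2}\big)\|m\pa_tz\|_{L^2}.
\]
Apply Young's inequality, multiply by $e^{-2\beta t}$ and integrate in time. The second term on the left contributes at least $\beta\|m\nabla z\|_{Y_0}^2$. Moreover, $z(t)=\int_{-\infty}^t\pa_tz$ gives $\|mz\|_{Y_0}\le\beta^{-1}\|m\pa_tz\|_{Y_0}$. This proves the case $k=0$. For $|\nu|=k$, apply it to $\pa^\nu z$. The extra term $m[\pa^\nu,\rho_0]\pa_tz$ is bounded in $Y_0$ by $C\|m\pa_tz\|_{Y_{k-1}}$, so the lemma follows by induction.
\end{proof}

\subsection{Pointwise decay and the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Fix $j$ and write $D=D_j$, $\tau=\tau_j$, so that $D(fg)=(Df)\tau g+fDg$. By \eqref{eq:symbols}, the function $mD\rho_0$ is bounded together with all its derivatives. For any pressure $\varpi$ we have $\|D\varpi\|_{H^k}\le L\|\nabla\varpi\|_{H^k}$.

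We begin with the eigenfunctions. By \eqref{eq:corrector}, there is $f\in S^{-3-\alpha}$ such that
\[
\la\rho_0DU_1-\Delta DU_1+\nabla D\Pi_1=f-\la(D\rho_0)\tau U_1.
\]
The product of the right side with $m$ is bounded in every $H^k$. Apply Lemma \ref{lem:weight} to $z=e^{\la t}DU_1$, with the exponent $\frac12\re\la$ in place of $\beta$, and let $\ell\to\infty$. We obtain $\jx DU_1\in H^\infty$. Lemma \ref{lem:sobolev} now gives $|U_1|\le C\jx^{-1}$. Since $U_0\in S^{-1-\alpha}$ and $DU_0\in S^{-2-\alpha}$, we conclude that $|U|\le C\jx^{-1}$ and $\jx DU\in W^{k,4}$. In particular,
\begin{equation}\label{eq:Dua}
\|mDu_\bfa(t)\|_{W^{k,4}}+\|mD\pa_tu_\bfa(t)\|_{W^{k,4}}\le C_ke^{\sigma t}.
\end{equation}

\bigskip

Next we consider the remainder $v$, with $\beta=\frac32\sigma$. Let $T$ be very negative, and set
\[
n(t)=\|mD\pa_tv(t)\|_{H^2}+\|mDv(t)\|_{H^3},\qquad\mathcal N^2=\int_{-\infty}^Te^{-2\beta t}n(t)^2\,dt.
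\]
The number $\mathcal N$ is finite because $m$ is bounded. From \eqref{eq:theta},
\[
(\pa_t+u\cdot\nabla)(mD\theta)=(u\cdot\nabla m)D\theta-(mDu)\cdot\nabla\tau\rho-u\cdot(m\nabla D\rho_0).
\]
By \eqref{eq:ua}, \eqref{eq:remainder} and \eqref{eq:Dua}, the right side has $W^{2,4}$ norm at most $C(e^{\sigma t}+n(t))$. Hence Lemma \ref{lem:transport} gives
\[
\|mD\theta(t)\|_{W^{2,4}}\le C(e^{\sigma t}+\mathcal Ne^{\beta t}).
\]
We insert this into the identity
\begin{align*}
-mDE(v)={}&(mD\theta)\,\tau\pa_tu+\theta\,mD\pa_tu+(mD\rho)\,\tau(u\cdot\nabla u)\\
&+\rho\,(mDu)\cdot\nabla\tau u+\rho\,u\cdot(m\nabla Du)
\end{align*}
and use \eqref{eq:product}. The result is
\[
\|mDE(v)(t)\|_{H^2}\le Ce^{\sigma t}\big(e^{\sigma t}+n(t)+\mathcal Ne^{\beta t}\big),
\]
and therefore $\|mDE(v)\|_{Y_2}\le C+Ce^{\sigma T}\mathcal N$. On the other hand, \eqref{eq:v} gives
\[
\rho_0\pa_tDv-\Delta Dv+\nabla D\varpi=DE(v)-(D\rho_0)\tau\pa_tv.
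\]
Lemma \ref{lem:weight} with $k=2$ yields $\mathcal N\le C+Ce^{\sigma T}\mathcal N$, where $C$ is independent of $\ell$ and $T$. We fix $T$ with $Ce^{\sigma T}\le\frac12$. Then $\mathcal N$ is bounded independently of $\ell$, and
\[
\|mDv(t)\|_{H^2}\le\int_{-\infty}^tn(s)\,ds\le Ce^{\beta t}\qquad(t\le T).
\]
By Lemma \ref{lem:sobolev} and \eqref{eq:remainder}, we get $m|v|\le Ce^{\beta t}$. Letting $\ell\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
If $q>3/(1+\alpha)$, then $q>2$, and both $S^{-1-\alpha}$ and $H^\infty$ are contained in $W^{k,q}$. The assertion thus follows from Theorems \ref{thm:modes} and \ref{thm:decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $3/(1+\sin^2(\pi/8))=12/(6-\sqrt2)$. Hence we can choose $\varphi\in(0,\pi/2)$ and $0<\alpha<\sin^2(\varphi/4)$ with $q>3/(1+\alpha)$. Let $\la_0=e^{i\varphi}$, and take the solution of Theorem \ref{thm:exist} for any $\bfa\ne0$. Its velocity does not vanish identically on any interval $(-\infty,T]$. The bounds \eqref{eq:norms} and the decay of the pressure follow from Theorem \ref{thm:eigen} and \eqref{eq:remainder}. Theorem \ref{thm:decay} gives \eqref{eq:pointwise} for $t\le T$, if $T$ is sufficiently negative. A translation in time moves $T$ to $0$.
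\end{proof}

\end{document}
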